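\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\YF}{{\mathbb{YF}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Tree-dependent measures\\ on the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A probability measure on $\Sym_n$ is called tree-dependent if the probability of a permutation is a function of its Cartesian tree, or equivalently of the records of all its suffixes. Coherent sequences of such measures include the record-dependent and the descent-dependent ones. We find all extreme sequences, their topology, and the Martin boundary, which is strictly larger. We also characterize the extreme sequences for every consistent statistic whose classes are sets of linear extensions of partial orders. In addition, we show that the Martin boundary of the graph of down-sets of a poset is minimal, and that the central measures on the Young--Fibonacci lattice form a face of the simplex of record-dependent measures.
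\end{abstract}

\section{Introduction}

Write a permutation $\sigma\in\Sym_n$ of $[n]=\{1,\dots,n\}$ as the word $\sigma(1)\dots\sigma(n)$. A position $j$ is a {\it record} if $\sigma(j)$ exceeds all earlier letters. Erasing the letter $n$ maps $\Sym_n$ onto $\Sym_{n-1}$, and a sequence of probability measures $P_n$ coherent under these maps is the law of a random total order on $\N$. Gnedin and Gorin \cite{GG} found the extreme coherent sequences for which $P_n(\sigma)$ depends only on the set of records. Apart from the sequence of uniform distributions, they are indexed by a number $p\in(0,1]$ and an increasing sequence of integers with $\sum 1/\alpha_k<\infty$.

Here we allow $P_n(\sigma)$ to depend on the records of {\it every suffix} of $\sigma$. This is the information carried by the Cartesian tree of $\sigma$, the binary tree obtained by splitting the word at its largest letter and continuing in both parts. Our main result (Theorem \ref{main}) lists the extreme tree-dependent measures. The number $p$ is replaced by an open subset of $(0,1)$, and the sequence $\alpha$ by an infinite binary tree on each component of this set. The theorem of \cite{GG} comes out of the same convergence theorem (Corollary \ref{records}).

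Unlike for records, a limit of uniform distributions on classes need not be extreme. Take a uniform permutation of $[2n+1]$ that decreases on the first $n$ positions, has $2n+1$ in the middle, and increases on the last $n$ positions. In the limit the middle letter is lost, and each new letter joins the left or the right end of the word according to a coin toss. The tree remembers the tosses, so the limit is a mixture of point masses. Theorem \ref{main} shows that collisions of this kind are the only obstruction.

Our second result (Theorem \ref{general}) is not tied to trees. It covers every consistent statistic whose classes are defined by inequalities between letters. For such a statistic the extreme measures are exactly the limits in which no symmetry is lost, and they are also characterized by explicit quadratic inequalities. At this level of generality we obtain a criterion, but not a list of parameters. The criterion shows, for instance, that for upper and lower records taken together all limits are extreme.

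Besides \cite{GG}, the closest earlier work is that of Gnedin and Olshanski \cite{GO}, who solved the problem for the descent set. Tarrago \cite{T} proved that their measures exhaust the Martin boundary. The descent set is also a function of the Cartesian tree, and the measures of \cite{GO} arise in our construction when all trees are monotone chains. Sampling from an open set goes back to \cite{G97}; see also \cite{JW}. Two-sided records were studied in \cite{G11} under different projections. Our classes are those underlying the Loday--Ronco algebra \cite{LR}. Boundaries for trees that grow at the leaves are studied in \cite{EGW,Z}, whereas here each new vertex becomes the root and splits the old tree.

Two ingredients are borrowed. The random labelling of a single infinite tree and its summability condition are due to Brightwell and Luczak \cite[Proposition 9.3]{BL}. The correlation inequality behind Theorem \ref{general} is a case of the trickle-down bounds of Leake, Lindberg and Oveis Gharan \cite{LLO}. We include short proofs of what we use.

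Finally, Section \ref{connections} returns to two connections discussed in \cite{GG}. We show that the Martin boundary of the graph of down-sets of a poset consists of extreme measures. We also answer the question in \cite{GG} of why the record-dependent measures resemble the central measures on the Young--Fibonacci lattice.

\section{Statistics and orders on $\N$}

We call $\sigma(i)$ the {\it letter} in {\it position} $i$. For $k\le n$ let $\pi^n_k:\Sym_n\to\Sym_k$ erase the letters greater than $k$. Let $\cO$ be the compact space of total orders on $\N$. An order $O$ is identified with the sequence of words $\sigma_n=\sigma_n(O)$ that list $[n]$ according to $O$. If $P$ is a probability measure on $\cO$, or on $\Sym_n$ with $n\ge k$, its image on $\Sym_k$ is denoted $P_k$. Convergence of measures means convergence of these images for every $k$.

A {\it statistic} $S$ is a partition of each $\Sym_n$ into classes. We write $\sigma\sim\sigma'$ for permutations in the same class. The statistic is
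\begin{itemize}
\item {\it consistent} if inserting $n+1$ at the same position in two equivalent permutations of $[n]$ always gives equivalent permutations;
\item {\it convex} if each class is defined by a list of inequalities $\sigma(a)<\sigma(b)$, that is, consists of the linear extensions of a partial order on the positions.
\end{itemize}
The {\it tree statistic} gives the position of the largest letter in every factor $\sigma(i)\dots\sigma(j)$. This position is the last record not exceeding $j$ of the suffix starting at $i$, so the tree statistic is equivalent to the records of all suffixes. It is consistent and convex. So are the record set, the descent set, the pair of sets of upper and lower records, and the positions of the largest and the smallest letter in every factor.

Let $\cM_S$ be the convex set of {\it $S$-dependent} measures, that is, probability measures $P$ on $\cO$ such that each $P_n$ is constant on classes. The uniform distribution $P^C$ on a class $C$ is called {\it elementary}. The {\it Martin boundary} of $S$ is the set of limits of elementary measures $P^{C_j}$ with $C_j\subset\Sym_{n_j}$ and $n_j\to\infty$. Arbitrary sequences of classes are allowed.

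For consistent $S$, form the graded graph whose vertices are the classes, with one edge for each position of insertion. Its paths are the orders on $\N$, and $\cM_S$ is its set of central measures. Let $C_n$ be the class of $\sigma_n$, and let $\cF_n$ be generated by $C_n$ and the positions $\sigma_l^{-1}(l)$, $l>n$. These $\sigma$-fields decrease to the tail $\sigma$-field $\cF_\infty$. We use the following standard facts \cite{DF,K}.

\begin{lemma}\label{standard}
Let $S$ be consistent and $P\in\cM_S$.
\begin{itemize}
\item[\rm(i)] The Martin boundary is a closed subset of $\cM_S$.
\item[\rm(ii)] Under $P$, the conditional law of $\sigma_n$ given $\cF_n$ is $P^{C_n}$.
\item[\rm(iii)] $P$ is extreme if and only if $\cF_\infty$ is $P$-trivial. In that case $P^{C_n}\to P$ almost surely, so $P$ lies in the Martin boundary.
\item[\rm(iv)] $P$ is a mixture of extreme measures in exactly one way.
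\end{itemize}
\end{lemma}

\section{Constructions of the extreme measures}

\paragraph{Trees}
By a {\it tree} we mean a partial order $\trianglelefteq$ on a nonempty, possibly infinite, interval $V\subset\Z$ with three properties: any two vertices have a common upper bound, the vertices above any given vertex form a chain, and each set $T_v=\{u:u\trianglelefteq v\}$ is a finite interval. Trees that differ by a translation are identified. We regard $T_v$ as a tree, put $h_v=|T_v|$, and write $v^+$ for the parent of $v$. A finite tree has a root at the top. An infinite tree has no root, and is the increasing union of the subtrees $T_{v_i}$ along any {\it ray} $v_0,\ v_1=v_0^+,\dots$. A tree is {\it binary} if each vertex has at most one child on either side.

A {\it labelling} is an order-preserving bijection from the tree onto $[|V|]$ or $\N$. We read it as a word indexed by $V$. Every such word is a labelling of exactly one binary tree, its {\it Cartesian tree}, in which $T_v$ is the longest interval whose largest letter is at $v$. The classes of the tree statistic are therefore the sets of labellings of finite binary trees.

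For a finite tree $T$ let $P^T$ be the uniform distribution on its labellings. It is sampled by giving the root the largest letter, labelling the subtrees of its children uniformly and independently, and interleaving their letters by an independent uniform shuffle. Hence the letter $1$ falls in $T_v$ with probability
\begin{equation}\label{mass}
m_v=\prod_{u\trianglerighteq v}\frac{h_u}{h_{u^+}-1},
\end{equation}
where the root is omitted from the product. We define $m_v$ by (\ref{mass}) for infinite trees too. An infinite tree is {\it summable} if $m_v>0$ for one, and then every, vertex $v$. In this case $m_{v_i}\to1$ along a ray.

\begin{lemma}
A summable tree has a random labelling that induces the uniform labelling on each $T_v$.
\end{lemma}
\begin{proof}
The uniform labellings of the trees $T_{v_i}$ along a ray are compatible, so they define a random total order on $V$. On passing from $T_u$ to $T_{u^+}$, the shuffle multiplies the expected rank of a vertex $v\in T_u$ by
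$$\frac{h_{u^+}}{h_u+1}\le\frac{h_{u^+}-1}{h_u}.$$
The expected rank of $v$ in $V$ is thus at most $h_v/m_v$. So all ranks are almost surely finite, and they form a labelling.
\end{proof}

Reading this labelling from left to right gives a random order on $\N$, whose law we again denote $P^T$. Any finitely many letters lie in some $T_{v_i}$, hence $P^{T_{v_i}}\to P^T$.

\smallskip\noindent
{\bf Example.} The permutations with a given record set are the labellings of a {\it comb}. The parent of a record is the next record, and the parent of any other position is the preceding record. Let $\alpha_1+1<\alpha_2+1<\cdots$ be the non-records of a finite or infinite comb. For a record $v$ we have $T_v=[h_v]$, and (\ref{mass}) telescopes to
\begin{equation}\label{comb}
m_v=\prod_{k:\,\alpha_k\ge h_v}\Big(1-\frac1{\alpha_k}\Big).
\end{equation}
The same formula holds for a binary tree on $\N$, whose records form the ray from the vertex $1$. In both cases summability means $\sum1/\alpha_k<\infty$.

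\paragraph{The parameter space}
A point $\omega$ of $\Omega$ consists of an open set $U\subset(0,1)$, possibly empty, and a summable tree $T^I$ for each component $I$ of $U$. Let $\Omega_2$ be the subset where all the trees are binary.

To define $P^\omega$, take independent uniform variables $\xi_1,\xi_2,\dots$ on $(0,1)$ and put $N_I=\{i:\xi_i\in I\}$. Two letters that are not in a common $N_I$ are ordered as their $\xi$'s. Each $N_I$ is identified with $\N$ by the increasing bijection and ordered according to $P^{T^I}$, independently of everything else.

Say that components $I,I'$ {\it collide} if $\sup I=\inf I'$, the tree $T^I$ has a rightmost vertex, and $T^{I'}$ has a leftmost vertex. Let $\Omega^\circ$ be the set of $\omega\in\Omega_2$ without collisions.

To each vertex $v$ of $T^I$ assign an open interval $J_v\subset I$ of length $|I|m_v$, in the unique way such that the intervals of the children of $v$ subdivide $J_v$ from left to right and $\bigcup_vJ_v=I$. For a finite tree $\tau$ put
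$$U_\tau(\omega)=\bigcup_{v:\,T_v=\tau}J_v,$$
where $v$ runs over the vertices of all the trees $T^I$. The intervals in this union are disjoint. We say that $\omega_j\to\omega$ if, for every $\tau$, the complements of $U_\tau(\omega_j)$ in $[0,1]$ converge to that of $U_\tau(\omega)$ in the Hausdorff distance. The same definitions apply to a finite tree in place of $\omega_j$, with $I=(0,1)$.

\begin{theorem}\label{main}
The space $\Omega_2$ is compact and metrizable, and $\omega\mapsto P^\omega$ maps it continuously onto the Martin boundary of the tree statistic. For $\omega\in\Omega_2$, the measure $P^\omega$ is an extreme tree-dependent measure if and only if $\omega\in\Omega^\circ$. The map $\omega\mapsto P^\omega$ is a homeomorphism of $\Omega^\circ$ onto the set of all extreme tree-dependent measures.
\end{theorem}

Shrinking each component slightly removes all collisions, so $\Omega^\circ$ is dense in $\Omega_2$. Together with Lemma \ref{standard} this gives:

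\begin{corollary}
Every tree-dependent measure equals $\int_{\Omega^\circ}P^\omega\mu(d\omega)$ for a unique probability measure $\mu$. The extreme measures form a proper dense subset of the Martin boundary.
\end{corollary}

The parameter can be read off a single order. Put two letters in the same {\it cluster} if only finitely many letters lie between them. An infinite cluster is ordered as an interval of $\Z$. After its letters are renumbered increasingly by $\N$, it is a word and has a Cartesian tree. Its {\it span} is the interval $(a,b)$, where $a$ and $1-b$ are the asymptotic frequencies of the letters before and after the cluster, when these exist.

\begin{proposition}\label{lln}
Let $\omega\in\Omega^\circ$. Then $P^\omega$-almost surely the infinite clusters are the sets $N_I$, and $N_I$ has span $I$ and Cartesian tree $T^I$.
\end{proposition}

The proofs occupy the next two sections.

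\section{The Martin boundary identification}

In this section trees need not be binary. We call a sequence $(\omega_j)$ {\it admissible} if it consists either of points of $\Omega$ or of finite trees whose sizes tend to infinity.

\begin{theorem}\label{martin}
Every admissible sequence has a subsequence converging to a point of $\Omega$. If an admissible sequence converges to $\omega$, then $P^{\omega_j}\to P^\omega$. The limits of admissible sequences of finite binary trees are exactly the points of $\Omega_2$.
\end{theorem}

Both compactness and continuity rest on an immediate consequence of (\ref{mass}):
\begin{equation}\label{small}
|J_v|\le\frac{h_v}{h_{v^+}-1}.
\end{equation}

\begin{lemma}\label{compact}
The sets $U_\tau(\omega)$ determine $\omega$. Every admissible sequence has a subsequence converging to some $\omega\in\Omega$, and $\omega\in\Omega_2$ if all trees in the sequence are binary.
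\end{lemma}
\begin{proof}
There are countably many $\tau$, so along a subsequence each $U_\tau(\omega_j)$ converges to an open set $U_\tau$. The components of $U_\tau$ are then precisely the nondegenerate limits of components of $U_\tau(\omega_j)$. Call a pair $(\tau,J)$ a {\it cell} if $J$ is a component of $U_\tau$. It is the limit of pairs $(T_v,J_v)$ for some vertices $v=v(j)$ of $\omega_j$.

The subdivision of $J_v$ by the descendants of $v$ depends only on $T_v$, up to scale. So each vertex of $\tau$ determines a cell, which we call a descendant of $(\tau,J)$. If the intervals of two cells meet, the corresponding vertices are comparable for large $j$, so one cell is a descendant of the other.

Every cell has a parent. Indeed, $v(j)$ is not a root for large $j$, and $h_{v^+}$ stays bounded by (\ref{small}). Along a further subsequence the tree $T_{v^+}$ and the place of $v$ in it are constant, and $J_{v^+}$ converges.

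Taking parents repeatedly, we obtain an infinite tree $T$ with a ray $v_0,v_1,\dots$ whose intervals increase to an open interval $I$. Since
$$0<|J_{v_0}|=|J_{v_i}|\prod_{l<i}\frac{h_{v_l}}{h_{v_{l+1}}-1}\longrightarrow|I|\,m_{v_0},$$
the tree is summable, and its cells subdivide $I$ as in the definition of the intervals $J_v$. A cell meeting $I$ meets $J_{v_i}$ for large $i$, so it is a vertex of $T$. Thus the pairs $(I,T)$ obtained from different cells either coincide or have disjoint intervals. They form a point $\omega\in\Omega$ with $U_\tau(\omega)=U_\tau$ for all $\tau$. The finite subtrees of $\omega$ occur in the $\omega_j$, so they are binary if the latter are. Applied to a constant sequence, the construction recovers $\omega$ from the sets $U_\tau(\omega)$.
\end{proof}

Fix $k$ and $M$, and let $\omega$ be a point of $\Omega$ or a finite tree with more than $\max(k,M)$ vertices. A {\it block} is a subtree $T_v$ with $h_v\le M<h_{v^+}$. The intervals of the blocks are disjoint and cover $U$ up to a null set.

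Define a subprobability measure $Q^\omega$ on $\Sym_k$ as follows. Draw $\xi_1,\dots,\xi_k$, and send the letter $i$ to the block $T_v$ if $\xi_i\in J_v$. Give each letter sent to $T_v$ an independent uniform tag in $[h_v]$. Discard the outcome if two letters in one block have equal tags. Otherwise order the $r$ letters of a block $T_v$ by $P^{T_v}_r$, independently for different blocks, and order all other pairs by their $\xi$'s.

\begin{lemma}\label{approx}
We have $Q^\omega\le P^\omega_k$, and $Q^\omega$ has total mass at least $1-\binom k2/M$.
\end{lemma}
\begin{proof}
By (\ref{small}), each block has $|J_v|/h_v\le1/M$. The probability of discarding is therefore at most $\binom k2\sum|J_v|^2/h_v\le\binom k2/M$.

Let $\omega=T$ be a finite tree. Write $(h)_r=h(h-1)\cdots(h-r+1)$ and $g_r(h)=(h)_r/h^r$. The function $g_r(h)$ is nondecreasing in $h\ge r$ and at most $1$. Fix an assignment of the letters $1,\dots,k$ to blocks that does not overfill any block, and let $r_u$ be the number of letters assigned within $T_u$. By the shuffle description, its probability under $P^T$ is
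$$
\prod_{u:\,h_u>M}\frac{\prod_{c:\,c^+=u}(h_c)_{r_c}}{(h_u-1)_{r_u}}
=\prod_{\text{blocks }T_v}m_v^{r_v}\;\cdot\prod_{u:\,h_u>M}\frac{\prod_{c:\,c^+=u}g_{r_c}(h_c)}{g_{r_u}(h_u-1)}.
$$
Each non-root vertex $u$ with $h_u>M$ contributes $g_{r_u}(h_u)/g_{r_u}(h_u-1)\ge1$ to the last product, and the root contributes a factor at least $1$. So the probability is at least
$$\prod_{\text{blocks }T_v}m_v^{r_v}g_{r_v}(h_v),$$
which is the weight of the assignment under $Q^T$. Under $P^T$ the assignment is determined by the shuffles at the vertices with $h_u>M$, so it is independent of the labellings induced on the blocks. Given the assignment, the two constructions therefore produce the same law on $\Sym_k$. This proves $Q^T\le P^T_k$.

For a summable tree, apply this to $T_{v_i}$ and let $i\to\infty$. For general $\omega$, condition on the sets $N_I\cap[k]$ and apply the inequality to each $T^I$.
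\end{proof}

\begin{proof}[Proof of Theorem \ref{martin}]
The first assertion is contained in Lemma \ref{compact}.

Let $\omega_j\to\omega$. Two letters are sent to the same block exactly when their $\xi$'s lie in one component of some $U_\tau$ with $|\tau|\le M$, and the block is then the largest such $\tau$. A letter alone in its block is treated like a letter outside $U$. So, given the $\xi$'s, the construction of $Q^\omega$ depends on $\omega$ only through which pairs share a component of $U_\tau(\omega)$, for finitely many $\tau$. Almost surely no $\xi_i$ is an endpoint of a component, and then these data for $\omega_j$ eventually agree with those for $\omega$. Hence $Q^{\omega_j}\to Q^\omega$. By Lemma \ref{approx},
$$\limsup_j|P^{\omega_j}_k(\sigma)-P^\omega_k(\sigma)|\le\binom k2\Big/M\qquad(\sigma\in\Sym_k),$$
and $M$ is arbitrary.

It remains to approximate $\omega\in\Omega_2$ by finite binary trees. Suppose first that $U$ has components $I_1,\dots,I_r$ of total length $1$, and that each tree is a finite tree continued upwards by a chain. Truncate the $i$th tree at size $\lfloor n|I_i|\rfloor$, and join the $r$ pieces from left to right into a binary tree using $r-1$ new vertices. By (\ref{mass}), the result converges to $\omega$ as $n\to\infty$.

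Points of this special form are dense in $\Omega_2$. Given $\omega$ and $r$, keep the $r$ longest components, or all of them if there are fewer. In each, replace the tree by a subtree $T_v$ with $h_v\ge r$ and $m_v\ge1-1/r$, continued upwards by a chain. Cut the rest of $(0,1)$ into intervals of length at most $1/r$, each carrying a chain. The intervals of the retained vertices move by at most $1/r$. Every other vertex $u$, old or new, has $|J_u|\le1/r$ or $h_u>r$. So these points converge to $\omega$ as $r\to\infty$.
\end{proof}

\section{The laws of large numbers}

\begin{proof}[Proof of Proposition \ref{lln}]
Each $N_I$ is an interval of the order, and is ordered by a labelling of the binary tree $T^I$. So it lies in one cluster and has Cartesian tree $T^I$. By the strong law of large numbers its span is $I$.

Let $\xi_i<\xi_j$, with $i,j$ not in a common $N_I$. Let $x$ be the right end of the component containing $\xi_i$, or $\xi_i$ itself if there is none. Define $y$ similarly from the left end for $\xi_j$. If $x<y$, then infinitely many $\xi$'s fall in $(x,y)$, and their letters lie between $i$ and $j$. If $x=y$, then almost surely $\xi_i$ and $\xi_j$ lie in adjacent components. As these do not collide, one of the two trees has infinitely many vertices between $i$ and $j$. In both cases $i$ and $j$ are in different clusters.
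\end{proof}

\begin{proposition}\label{collision}
If $\omega\in\Omega_2$ has a collision, then $P^\omega$ is not an extreme tree-dependent measure.
\end{proposition}
\begin{proof}
We exhibit a nontrivial tail event. Suppose that two orders have the same tree at level $n$ and the same later positions of insertion. Then there is an isomorphism between them that fixes every letter greater than $n$. It matches their clusters and preserves spans. A finite interval of a cluster is a factor of $\sigma_l$ for large $l$, so the isomorphism also preserves the position of the largest letter in such an interval. Hence a Borel event expressed through the spans and Cartesian trees of clusters belongs to $\cF_\infty$.

Let $I$ and $I'$ collide. Then $N_I\cup N_{I'}$ is almost surely the unique cluster with span $(\inf I,\sup I')$. Index it by $\Z$, with $T^I$ on the positions $\le0$ and $T^{I'}$ on the positions $\ge1$. Consider the walk indexed by $\Z$ that steps up at each ascent of this word and down at each descent. All its steps, except the one from $0$ to $1$, are determined by $T^I$ and $T^{I'}$.

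By (\ref{comb}), the non-records of $T^{I'}$ have a convergent sum of reciprocals, hence density zero. The walk therefore tends to $+\infty$ on the right, and by symmetry also on the left. Let $b$ be the leftmost point where it attains its minimum. It takes at most two values, so $|b|\le d$ for a constant $d\ge1$.

Choose $R$ so that $T^{I'}$ has a record in $(d,R-d]$ and $T^I$ has a right-to-left record in $[d-R,-d)$. Let $A$ be the event that the largest letter of the window $[b-R,b+R]$ lies to the left of $b$. This event is expressed through the span and Cartesian tree of the cluster, so $A\in\cF_\infty$. By the choice of $R$, it occurs exactly when that largest letter belongs to $N_I$.

Given the labellings of $T^I$ and $T^{I'}$, their letters are interleaved by independent coin tosses. With positive probability all letters in positions $[-R-d,0]$ are smaller than all letters of $N_{I'}$, and then $A$ fails. Symmetrically, $A$ occurs with positive probability. Now apply Lemma \ref{standard}(iii).
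\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Theorem \ref{martin} and Lemma \ref{compact}. By Lemma \ref{standard}(iii) and Proposition \ref{collision}, every extreme measure is $P^{\omega'}$ for some $\omega'\in\Omega^\circ$.

Let $\omega\in\Omega^\circ$, and let $B$ be the event that the spans and Cartesian trees of the infinite clusters are those prescribed by $\omega$. By Proposition \ref{lln}, $P^\omega(B)=1$, while $P^{\omega'}(B)=0$ for all other $\omega'\in\Omega^\circ$. In the decomposition of $P^\omega$ into extreme measures almost every component gives $B$ probability one, and so equals $P^\omega$. Thus $P^\omega$ is extreme.

We have shown that each extreme measure has exactly one preimage in $\Omega_2$. Since $\Omega_2$ is compact and the map is continuous, its restriction to $\Omega^\circ$ is a homeomorphism.
\end{proof}

We now recover the theorem of \cite{GG}. Let $*$ denote the point with $U=\varnothing$. Let $(\alpha,p)$ denote the point with $U=(0,p)$ carrying the infinite comb with non-records $\alpha_k+1$, where $\sum1/\alpha_k<\infty$. The corresponding measures are the $P^*$ and $P^{(\alpha,p)}$ of \cite{GG}. Put
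$$L(\alpha)=\prod_{k:\,\alpha_k\ge2}\Big(1-\frac1{\alpha_k}\Big).$$

\begin{corollary}\label{records}
The measures $P^*$ and $P^{(\alpha,p)}$ form both the Martin boundary and the set of extreme measures for the record statistic. Moreover,
\begin{itemize}
\item[\rm(i)] $P^{(\alpha^j,p_j)}\to P^*$ if and only if $p_jL(\alpha^j)\to0$;
\item[\rm(ii)] $P^{(\alpha^j,p_j)}\to P^{(\alpha,p)}$ if and only if $p_jL(\alpha^j)\to pL(\alpha)$ and the indicator functions of the sets $\alpha^j$ converge pointwise to that of $\alpha$.
\end{itemize}
The same conditions, with $p_j=1$, govern the convergence of the elementary measures of finite combs of growing size.
\end{corollary}
\begin{proof}
In a comb every parent is a record, and its interval has left end $0$. So a limit of combs is $*$ or some $(\alpha,p)$. The corresponding measures are mutually singular, since the unique infinite cluster, if there is one, reveals $p$ and $\alpha$.

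By (\ref{comb}), the interval of a record $v$ has length $pL(\alpha)c_v$, where $c_v\ge1$ depends only on $T_v$. So convergence in $\Omega$ to $(\alpha,p)$ implies the conditions in (ii). If $p_jL(\alpha^j)\ge\varepsilon$, then the vertex $1$ has an interval of length at least $\varepsilon$ and a subtree of size at most $1+1/\varepsilon$. So convergence to $*$ implies the condition in (i). These conditions determine the limit, and the converse implications follow by compactness.

The point $(\alpha,p)$ is the limit of the combs on $[n]$ that follow $\alpha$ up to position $\lfloor pn\rfloor$ and have no later records. The point $*$ is the limit of the combs with a single record. Extremality follows from mutual singularity, as in the proof of Theorem \ref{main}.
\end{proof}

\noindent
{\bf Remark.} In \cite{GG} the convergence of $(\alpha,p)$ is described as component-wise. For the topological statement there, the second component has to be $pL(\alpha)$ rather than $p$. For example, if $\alpha^j=(j,j+1,\dots,2j)$, then $P^{(\alpha^j,1)}\to P^{(\varnothing,1/2)}$.

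\section{Convex statistics}

Let $S$ be any consistent convex statistic. The group $\Sym_M$ acts on longer words by permuting the letters $1,\dots,M$. Let $s_t$ exchange the letters $t$ and $t+1$. We say that $t$ is {\it free} in $\sigma$ if $s_t\sigma\sim\sigma$. By consistency, if $t$ is free in $\sigma_n$, it is free in $\sigma_{n+1}$. For a class $C$ and a measure $P$ on $\cO$ put
$$\phi_t(C)=P^C(t\text{ is free}),\qquad \phi_t(P)=\lim_{n\to\infty}P(t\text{ is free in }\sigma_n).$$
If $P^{C_j}\to P$, then $\liminf\phi_t(C_j)\ge\phi_t(P)$. The inequality can be strict. In the example of the Introduction $\phi_1(C_j)\to1/2$, while $\phi_1(P)=0$.

For $\sigma\in\Sym_n$ and $M\le n$ let
$$K_M(\sigma)=\{\pi^n_M(g\sigma):\ g\in\Sym_M,\ g\sigma\sim\sigma\}.$$
By consistency the sets $K_M(\sigma_n)$ increase with $n$, so they stabilize at a set $K_M(O)\subset\Sym_M$. For $k\le M$ and $f:\Sym_k\to\mathbb R$, let $f_M$ be the average of $f\circ\pi^M_k$ over $K_M$. We regard $f_M$ as a function of $\sigma$ or of $O$.

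\begin{theorem}\label{general}
Let $S$ be consistent and convex. For $P\in\cM_S$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $P$ is extreme.
\item[\rm(ii)] There are classes $C_j\subset\Sym_{n_j}$ with $n_j\to\infty$ such that $P^{C_j}\to P$ and $\phi_t(C_j)\to\phi_t(P)$ for every $t$.
\item[\rm(iii)] For all $k\le M$ and all $f:\Sym_k\to\mathbb R$,
$$\Var_P f_M\le\frac kM\,\Var_P f(\sigma_k).$$
\end{itemize}
\end{theorem}

The proof uses the following inequality, a case of the bounds in \cite{LLO}. The three-variable step below is a form of the angle estimates used by Kassabov \cite{Ka}.

\begin{lemma}\label{corr}
Take a uniform linear extension of a poset with $n$ elements, and let $D_i$ be the set of its first $i$ elements. If $1\le k\le M\le n$ and $f$ is a function of the sequence of the first $k$ elements, then
$$\Var\,\E[f\mid D_M]\le\frac kM\Var f.$$
\end{lemma}
\begin{proof}
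Let $\lambda_i$ be the least constant such that $\Var\,\E[f\mid D_{i+1}]\le\lambda_i\Var f$ for all functions $f$ of $D_i$. Taking adjoints shows that the same constant works with $D_i$ and $D_{i+1}$ interchanged. The sequence $(D_i)$ is a Markov chain, so it suffices to prove
\begin{equation}\label{lambda}
\lambda_i\le\frac{i(n-i-1)}{(i+1)(n-i)},\qquad1\le i\le n-1.
\end{equation}
Note that $\lambda_{n-1}=0$. Also $\lambda_i<1$ for every $i$. Otherwise some nonconstant function of $D_i$ would also be a function of $D_{i+1}$. It would then be invariant under all admissible swaps of consecutive elements, and these swaps connect all linear extensions.

For $n=3$ we need $\lambda_1\le1/4$. Equality holds for the antichain and for the disjoint union of a point and a two-element chain. For the other posets $D_1$ or $D_2$ is constant.

Let $n\ge4$ and $1\le i\le n-3$, and put $x=\lambda_i$, $y=\lambda_{i+1}$. By induction on $n$, the constant for the pair $(D_i,D_{i+1})$ given $D_{i+2}$ is at most $a$, and that for $(D_{i+1},D_{i+2})$ given $D_i$ is at most $c$, where
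$$a=\frac{i}{2(i+1)},\qquad c=\frac{n-i-2}{2(n-i-1)}.$$
We claim that $x\le a+(1-a)xy$. If $x>0$, take $f=f(D_i)$ with mean $0$ and variance $1$ such that $g=\E[f\mid D_{i+1}]$ has variance $x$. The variance $e$ of $\E[f\mid D_{i+2}]=\E[g\mid D_{i+2}]$ is at most $xy$, and
$$x-e=\E\Var(g\mid D_{i+2})\le a\,\E\Var(f\mid D_{i+2})=a(1-e).$$
This proves the claim. Symmetrically, $y\le c+(1-c)xy$. Multiplying the two inequalities gives
$$(1-xy)\big(ac-(1-a)(1-c)xy\big)\ge0.$$
Since $xy<1$, we get $xy\le ac/((1-a)(1-c))$. Hence $x\le a/(1-c)$ and $y\le c/(1-a)$, which are the bounds (\ref{lambda}) for $i$ and $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Under an elementary measure $P^C$, let $D_M$ be the set of positions of the letters $1,\dots,M$. By convexity, $K_M(\sigma)$ is the set of linear extensions of the partial order induced on $D_M$. Therefore
\begin{equation}\label{cond}
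f_M=\E[f(\sigma_k)\mid D_M]\qquad\text{under }P^C.
\end{equation}

(i)$\Rightarrow$(ii). By Lemma \ref{standard}, $P^{C_n}\to P$ almost surely, and $\phi_t(C_n)$ is the conditional probability given $\cF_n$ that $t$ is free in $\sigma_n$. These events increase with $n$, and $\cF_\infty$ is trivial. So $\phi_t(C_n)\to\phi_t(P)$ in $L^1$. Along a subsequence the convergence is almost sure for all $t$.

(ii)$\Rightarrow$(iii). By (\ref{cond}) and Lemma \ref{corr}, the inequality holds for each $P^{C_j}$. It is enough to show that the law of $K_M$ under $P^{C_j}$ converges to its law under $P$.

Fix $N\ge M$, and suppose that $\sigma\in C_j$ has $K_M(\sigma)\ne K_M(\pi^{n_j}_N\sigma)$. The permutations $g\sigma\in C_j$ with $g\in\Sym_M$ are connected by the swaps $s_t$, $t<M$. So for one of them some $t<M$ is free in $g\sigma$ but not in $\pi^{n_j}_N(g\sigma)$. The $P^{C_j}$-probability of such $\sigma$ is therefore at most
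$$M!\sum_{t<M}\Big(\phi_t(C_j)-P^{C_j}(t\text{ is free in }\sigma_N)\Big).$$
By (ii) this tends to $0$ when $j\to\infty$ and then $N\to\infty$. In the same double limit, the law of $K_M(\sigma_N)$ under $P^{C_j}$ tends to that of $K_M(O)$ under $P$.

(iii)$\Rightarrow$(i). Let $P=(P'+P'')/2$ with $P',P''\in\cM_S$. Each $P'_n$ is a mixture of elementary measures. Applying (\ref{cond}) and letting $n\to\infty$ gives $\E_{P'}f(\sigma_k)=\E_{P'}f_M$, and likewise for $P$. Since $P'\le2P$,
$$\big(\E_{P'}f(\sigma_k)-\E_Pf(\sigma_k)\big)^2\le\E_{P'}(f_M-\E_Pf_M)^2\le2\Var_Pf_M.$$
The right side tends to $0$ as $M\to\infty$, so $P'=P$.
\end{proof}

\begin{corollary}
For the statistic consisting of the sets of upper and lower records, the extreme measures are exactly the points of the Martin boundary.
\end{corollary}
\begin{proof}
Let $c$ be the later of the two positions of $t$ and $t+1$. Then $t$ is free if and only if a letter less than $t$ and a letter greater than $t+1$ both occur before $c$.

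Suppose that $t$ is free in $\sigma\in C$ but not in $\sigma_N$, where $N>t$. Then some letter greater than $N$ occurs before $c$, while $t+2,\dots,N$ all occur after $c$. Apply $s_t$ if necessary to put $t+1$ at $c$, and then apply $s_{t+1},\dots,s_{N-1}$ in turn. All these swaps stay in $C$. We obtain $N-t$ permutations, in which the leftmost of the letters $t+1,\dots,N$ takes each of its possible values. Any one of them determines $\sigma$ up to $s_t$. Hence
$$0\le\phi_t(C)-P^C(t\text{ is free in }\sigma_N)\le\frac2{N-t}.$$
So every convergent sequence of elementary measures satisfies condition (ii) of Theorem \ref{general}.
\end{proof}

\section{Two connections}\label{connections}

\paragraph{Central measures on causal sets}
Let $Z$ be a countably infinite poset in which each element has finitely many predecessors. Its finite down-sets form a distributive lattice, graded by size. A random path $D_1\subset D_2\subset\cdots$ in this lattice is {\it central} if, given $D_n$, the first $n$ steps form a uniform linear extension of $D_n$. The order-invariant measures of \cite{BL} are the central measures whose paths exhaust $Z$.

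\begin{theorem}
Suppose that the uniform distributions on the linear extensions of finite down-sets of growing size converge, on each initial segment, to a probability measure $P$ on paths. Then $P$ is an extreme central measure. In particular, if $Z$ has finitely many down-sets of each size, then the Martin boundary coincides with the set of extreme central measures.
\end{theorem}
\begin{proof}
Centrality passes to the limit. Let $f$ be a bounded function of the first $k$ steps. Then $\E[f\mid D_M]$ is the same bounded function of $D_M$ under all the approximating measures and under all central measures. So the inequality of Lemma \ref{corr} holds for $P$. The argument for (iii)$\Rightarrow$(i) above shows that $P$ is extreme. The reverse inclusion in the last assertion is the standard one recalled in Lemma \ref{standard}(iii).
\end{proof}

For $Z=\N^2$ this is a classical property of the Young graph. The theorem applies equally to the graphs of $d$-dimensional Young diagrams, $Z=\N^d$. It does not by itself parametrize their extreme measures, a problem discussed in \cite{V}.

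\paragraph{The Young--Fibonacci lattice}
The vertices of level $n$ in $\YF$ are the words in the digits $1,2$ with sum $n$. There is an edge $v\nearrow w$ if $w=1v$, or if $w=2u$ and $u\nearrow v$. The {\it position} of the displayed $2$ in $u2v$ is one plus the digit sum of $v$. Let $\alpha(w)$ list the positions of the $2$'s in $w$. For words infinite to the left, $w\mapsto\alpha(w)$ is a bijection onto the {\it sparse} sequences, those with $\alpha_{k+1}\ge\alpha_k+2$.

Goodman and Kerov \cite[Theorem 3.2 and Section 8]{GK} showed that the Martin boundary of $\YF$ consists of the Plancherel measure and distinct measures $M^{\beta,w}$, where $0<\beta\le1$ and $w$ is an infinite word with $L(\alpha(w))>0$. The uniform measures on the paths to words $w_j$ of growing level converge to $M^{\beta,w}$ exactly when $w_j\to w$ digitwise and $L(\alpha(w_j))\to\beta L(\alpha(w))$. All these measures are extreme, by \cite{GnK} and \cite{BE}.

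Define the {\it shape} of $\sigma\in\Sym_n$ recursively, the empty permutation having empty shape. If $\sigma(n)=n$, then $\sh\sigma=1\sh\sigma'$, where $\sigma'$ is obtained by deleting the last letter. Otherwise $\sh\sigma=2\sh\sigma'$, where $\sigma'$ is obtained by deleting the last letter and the letter $n$, and renumbering. This is the local rule of Fomin's Robinson--Schensted correspondence for $\YF$ \cite{F}. That correspondence states that
$$\mathsf P(\sigma)=\big(\sh\pi^n_k\sigma\big)_{k\le n},\qquad \mathsf Q(\sigma)=\big(\sh(\sigma(1)\dots\sigma(k))\big)_{k\le n}$$
are paths in $\YF$, and that $\sigma\mapsto(\mathsf P,\mathsf Q)$ is a bijection onto the pairs of paths with a common endpoint at level $n$. Comb-shaped posets also appear in Nzeutchap's treatment of this correspondence \cite{N}.

\begin{theorem}
The map $O\mapsto(\sh\sigma_n)_{n\in\N}$ sends every record-dependent measure to a central measure on $\YF$. It sends $P^*$ to the Plancherel measure and $P^{(\alpha(w),\beta)}$ to $M^{\beta,w}$. It restricts to an affine homeomorphism from the closed face spanned by $P^*$ and the $P^{(\alpha,p)}$ with sparse $\alpha$ onto the simplex of all central measures on $\YF$.
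\end{theorem}
\begin{proof}
The position $k$ is a record exactly when the $k$th word of $\mathsf Q(\sigma)$ begins with $1$. So under a record-dependent measure, permutations with the same $\mathsf Q$ are equally likely. Given $\mathsf Q$, the path $\mathsf P$ is then uniform among the paths with the same endpoint. This proves centrality. The uniform distribution on $\Sym_n$ gives each shape a weight proportional to the square of its number of paths, which is the Plancherel measure.

Let $w$ be a word of level $n$, and let $\sigma\in\Sym_n$ have non-records $\alpha_k(w)+1$. We claim that $\sh\sigma=w$. If $w=1v$, then $\sigma(n)=n$. If $w=2v$, then $n-1$ is a record and $n$ is not, so $\sigma(n-1)=n$. In both cases the recursion leaves a prefix of $\sigma$ whose non-records are $\alpha_k(v)+1$, and the claim follows by induction.

Thus the elementary measure of this comb is sent to the uniform measure on the paths to $w$. Choose finite words $w_j$ whose measures converge to $M^{\beta,w}$. By Corollary \ref{records}, the measures of the corresponding combs converge to $P^{(\alpha(w),\beta)}$. Since the map is continuous, it sends $P^{(\alpha(w),\beta)}$ to $M^{\beta,w}$.

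By Corollary \ref{records} again, $P^*$ and the measures with sparse $\alpha$ form a closed set of extreme points, so their mixtures form a closed face. The map is affine and continuous, and it sends the extreme points of this face bijectively onto the extreme central measures on $\YF$. Decompositions into extreme measures are unique on both sides, so the restriction is a bijection. By compactness it is a homeomorphism.
\end{proof}

\end{document}
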